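\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\CD}{\overline{\mathbb{D}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Third Robin eigenvalue: a short proof]{Third Robin eigenvalue: a short proof of the two-disk bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girouard and Laugesen showed that the double disk gives a sharp, strict upper bound on the third Robin eigenvalue of simply-connected planar domains of given area, for perimeter-scaled parameters in $[-4\pi,0]$. We give a short, self-contained proof, valid on all of $[-4\pi,4\pi]$. Each trial function is one fixed function on the Riemann sphere, evaluated at a quotient of two M\"obius maps. Orthogonality comes down to the fact that a quadratic polynomial has two roots.
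\end{abstract}

\maketitle

\section{\bf Introduction}

How high can the third tone of an elastically supported membrane be, if its area is prescribed? The answer is known: in the extreme case the membrane splits into two equal disks. This paper offers a simpler way to see it.

Let $\Omega\subset\C$ be a bounded Lipschitz domain with area $A$ and perimeter $L$. Write $\lambda_1(\Omega;\gamma)\le\lambda_2(\Omega;\gamma)\le\cdots$ for the eigenvalues, counted with multiplicity, of
\[
-\Delta u=\lambda u \quad\text{in }\Omega,\qquad \partial_\nu u+\gamma u=0\quad\text{on }\partial\Omega .
\]
They are the minimax values of the Rayleigh quotient
\[
Q_\gamma(u)=\frac{\int_\Omega|\nabla u|^2\,dA+\gamma\int_{\partial\Omega}|u|^2\,ds}{\int_\Omega|u|^2\,dA},\qquad u\in H^1(\Omega;\C)\setminus\{0\}.
\]
Dilating the domain does not change the product $\lambda_j(\Omega;\alpha/L)A$.

\begin{theorem}[Two-disk bound]\label{thm:main}
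Let $-4\pi\le\alpha\le4\pi$. Every simply-connected bounded Lipschitz domain $\Omega$ with Jordan boundary satisfies
\begin{equation}\label{eq:main}
\lambda_3(\Omega;\alpha/L)\,A<2\pi\,\lambda_3(\D\sqcup\D;\alpha/4\pi).
\end{equation}
For the domains $\Omega_\e=(\D-1+\e)\cup(\D+1-\e)$, the left side tends to the right side as $\e\to0$.
\end{theorem}

The range $[-4\pi,0]$ is the main theorem of Girouard and Laugesen \cite{GL}. Positive parameters were added by Kim and Laugesen \cite{KL}.

\subsection*{What is new, and what is borrowed?}
We identify $\Omega$ conformally with the disk and use the trial functions
\[
V(M_a/M_b),\qquad a,b\in\CD,
\]
where $M_a,M_b$ are M\"obius maps and $V$ is the second eigenfunction of the disk, extended to the Riemann sphere by reflection.

The quotient $M_a/M_b$ is not new. Liu, Long and Zou \cite{LLZ} use it for the Neumann problem on curved surfaces. They show it is conformal on each of two pieces of the domain, and they select the two poles by computing a degree to be $-2$. Wang and Wang \cite{WW} apply a two-pole method to the Robin problem on surfaces, obtaining a generalization of \eqref{eq:main}. These two papers are the closest to ours.

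Our contribution is to combine that quotient with a \emph{fixed} function $V$, and to prove each remaining step in a few lines. The savings are as follows.

\begin{itemize}
\item The proof in \cite{LLZ} optimizes the radial profile for each pair of poles. It must then compare positive kernels and show that the optimizer stays continuous as the poles collide or reach the boundary. Both \cite{LLZ} and \cite{WW} also use concavity results to handle the unequal areas of the two pieces. With $V$ fixed there is nothing to optimize, continuity is immediate, and the areas of the pieces simply add. (Those papers need more because they treat curvature, which we do not.)

\item The proofs in \cite{GL,KL} use hyperbolic caps, fold maps, normalized conformal maps of the caps, and the limits of those maps as the caps degenerate. Here one formula and Rouch\'e's theorem replace all of these, and one estimate covers degenerate and nondegenerate parameters alike.

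\item Orthogonality requires neither uniqueness of a center of mass, as in \cite{GL}, nor a degree theorem for reflection-symmetric maps, as in \cite{KL}. We deform the relevant map to $(a,b)\mapsto(ab,a+b)$.

\item For sharpness we keep the idea from \cite{GL} of pulling $\Omega_\e$ apart. A radial change of variable makes their convergence theorem for weighted spectra unnecessary.
\end{itemize}

Beyond facts about the Bessel function $J_1$, we rely only on textbook results: the Riemann mapping theorem with Carath\'eodory's boundary extension, Rouch\'e's theorem, the variational principles for eigenvalues, the trace theorem, Brouwer degree, and $\pi_2(S^3)=0$.

\subsection*{Literature on the method}
Conformal transplantation and centering go back to Szeg\H{o} \cite{Sz} and Hersch \cite{H}. Freitas and Laugesen \cite{FLS} adapted them to the second Robin eigenvalue, with perimeter scaling. Lemma~\ref{le:szego} below is Szeg\H{o}'s inequality as extended in \cite{FLS}; we include a proof.

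The Neumann two-disk bound is due to Girouard, Nadirashvili and Polterovich \cite{GNP}, who used folding. Bucur and Henrot \cite{BH} extended it to arbitrary Euclidean domains, with trial functions indexed by pairs of points and a degree argument. Degree lemmas for folded trial functions were proved by Petrides \cite{P} and by Karpukhin and Stern \cite{KS}. The two-pole method of \cite{LLZ} builds on the one-pole method of Provenzano and Savo \cite{PS}.

\subsection*{Plan of the paper}
Section~\ref{sec:disk} records what is needed about the disk. Section~\ref{sec:trial} defines the trial functions and finds one orthogonal to the first two eigenfunctions, and Section~\ref{sec:integrals} estimates their integrals. The inequality is proved in Section~\ref{sec:proof} and its sharpness in Section~\ref{sec:saturation}.

\subsection*{Notation}
We write $\D$ for the open unit disk and $|U|$ for the area of a set $U$. Functions may be complex-valued, and conformal maps are holomorphic bijections. Throughout,
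\[
\beta=\alpha/4\pi\in[-1,1],\qquad \lambda=\lambda_2(\D;\beta)=\lambda_3(\D\sqcup\D;\beta).
\]

\section{\bf The second eigenfunction of the disk}\label{sec:disk}

Separation of variables (see for example \cite[Section 5]{FLW}) shows that $\lambda\ge0$ and that $\lambda$ has an eigenfunction $v=g(r)e^{i\theta}$ with $g(1)=1$:
\begin{itemize}
\item if $\beta=-1$ then $\lambda=0$ and $g(r)=r$;
\item if $-1<\beta\le1$ then $\lambda=k^2$ and $g(r)=J_1(kr)/J_1(k)$, where $k\in(0,j_{0,1}]$ solves $kJ_1'(k)=-\beta J_1(k)$.
\end{itemize}
Indeed, such a $k$ exists because $xJ_1'(x)/J_1(x)$ runs from $1$ to $-1$ on $(0,j_{0,1}]$. Since $g>0$ on $(0,1]$, the function $v$ is the lowest nonradial mode. Radial modes other than the ground state change sign, and so have eigenvalue greater than $j_{0,1}^2$.

Thus $v$ is smooth on $\CD$ and $g(0)=0$. The profile $g$ either increases, or else first increases and then decreases. Put
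\[
E=\int_\D|\nabla v|^2\,dA>0,\qquad m=\frac1\pi\int_\D|v|^2\,dA=2\int_0^1g^2\,r\,dr .
\]
The identity $Q_\beta(v)=\lambda$ reads
\begin{equation}\label{eq:disk}
2E+\alpha=2\pi m\lambda .
\end{equation}

\begin{lemma}[The profile crosses its mean once]\label{le:cross}
One has $m\le1$, and there is $r_0\in(0,1)$ such that $g^2\le m$ on $[0,r_0]$ and $g^2\ge m$ on $[r_0,1]$.
\end{lemma}

\begin{proof}
If $\lambda=0$ then $m=1/2$. If $\lambda>0$, the equation $r^2g''+rg'+(\lambda r^2-1)g=0$ gives
\[
\big(r^2(g')^2+(\lambda r^2-1)g^2\big)'=2\lambda rg^2 .
\]
Integrating over $(0,1)$ yields $\beta^2+\lambda-1=\lambda m$, and so $m\le1$.

The function $g^2$ is nonconstant, vanishes at $0$ and has mean $m$. It therefore first reaches the value $m$ at some $r_0\in(0,1)$. The shape of $g$ implies that $g^2\ge\min\{g(r_0)^2,g(1)^2\}=m$ on $[r_0,1]$.
\end{proof}

\section{\bf Trial functions and orthogonality}\label{sec:trial}

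\subsection*{Trial functions}
Extend $v$ to the Riemann sphere by reflection in the unit circle:
\[
V(\zeta)=\begin{cases} v(\zeta), & |\zeta|\le1,\\[2pt] \overline{v(1/\zeta)}, & 1\le|\zeta|\le\infty.\end{cases}
\]
Both formulas give $V(\zeta)=\zeta$ on the circle. Hence $V$ is bounded and is Lipschitz in the spherical metric. It commutes with rotations:
\begin{equation}\label{eq:rot}
V(p\zeta)=pV(\zeta),\qquad |p|=1 .
\end{equation}
For $a\in\CD$ let
\[
M_a(z)=\frac{z+a}{1+\overline a z}.
\]
This is an automorphism of the disk when $|a|<1$, and is the constant $a$ when $|a|=1$. In either case $M_a$ is holomorphic near $\CD$ and has modulus $1$ on $\partial\D$.

Fix a conformal map $B:\Omega\to\D$. By Carath\'eodory's theorem it extends to a homeomorphism of the closures. For $a,b\in\CD$, define the meromorphic function $\Phi_{a,b}$ and the trial function $u_{a,b}$ on $\Omega$ by
\[
\Phi_{a,b}=\frac{M_a\circ B}{M_b\circ B},\qquad u_{a,b}=V\circ\Phi_{a,b}.
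\]
In particular $\Phi_{a,a}\equiv1$. For distinct $a,b\in\D$, one can recognize $u_{a,b}$ as a constant multiple of a folded trial function from \cite{GL}, although we will not use this.

\subsection*{Orthogonality}
The only topological input is the following lemma. It is a form of the classical fact that the $2$-sphere admits no continuous multiplication with a unit.

\begin{lemma}[Zeros on the bidisk]\label{le:degree}
Suppose $F:\CD\times\CD\to\C^2$ is continuous and
\begin{equation}\label{eq:faces}
F(p,z)=pF(1,z),\qquad F(z,p)=pF(z,1)\qquad\text{for }|p|=1,\ z\in\CD .
\end{equation}
Then $F$ has a zero.
\end{lemma}

\begin{proof}
Suppose not. After a complex-linear change of coordinates in the target, $F(1,1)=(1,0)$. The three maps
\[
z\mapsto F(z,1),\qquad z\mapsto F(1,z),\qquad z\mapsto(z,1-|z|)
\]
send $\CD$ into $\C^2\setminus\{0\}$, and each equals $(z,0)$ on the unit circle. Since $\pi_2(\C^2\setminus\{0\})=\pi_2(S^3)=0$, there are homotopies $H_t$ from the first map to the third, and $K_t$ from the second to the third, that avoid $0$ and are fixed on the circle.

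On the boundary $\Sigma$ of the bidisk, set
\[
F_t(a,b)=\begin{cases} b\,H_t(a), & |b|=1,\\ a\,K_t(b), & |a|=1.\end{cases}
\]
Both formulas give $(ab,0)$ when $|a|=|b|=1$. Thus $F_t$ is a zero-free homotopy on $\Sigma$ from $F$ to
\[
F_1(a,b)=\big(ab,\ a(1-|b|)+b(1-|a|)\big).
\]
Now compare $F_1$ with $P(a,b)=(ab,a+b)$. They have the same first component. At points of $\Sigma$ where that component vanishes, both maps equal $(0,a+b)\ne0$. So the straight-line homotopy from $F_1$ to $P$ has no zero on $\Sigma$ either.

Hence $F$ and $P$ have the same Brouwer degree on the bidisk with respect to $0$. That degree is $2$. Indeed, a generic point $(\sigma,\tau)$ near $0$ has two preimages under $P$, namely the two orderings of the roots of $x^2-\tau x+\sigma$, and at each the real Jacobian is $|a-b|^2>0$. A map of nonzero degree has a zero, which is a contradiction.
\end{proof}

Let $f_1,f_2$ be orthonormal real eigenfunctions for $\lambda_1(\Omega;\alpha/L)$ and $\lambda_2(\Omega;\alpha/L)$.

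\begin{proposition}[Orthogonality]\label{pr:orth}
For some $a,b\in\CD$, the function $u_{a,b}$ is orthogonal in $L^2(\Omega)$ to both $f_1$ and $f_2$.
\end{proposition}

\begin{proof}
Define
\[
F(a,b)=\Big(\int_\Omega u_{a,\overline b}\,f_1\,dA,\ \int_\Omega u_{a,\overline b}\,f_2\,dA\Big).
\]
If $(a_n,b_n)\to(a,b)$ in $\CD\times\CD$, then $u_{a_n,b_n}\to u_{a,b}$ pointwise wherever $M_b\circ B\ne0$, that is, at all but at most one point of $\Omega$. Since $V$ is bounded, $F$ is continuous by dominated convergence.

For $|p|=1$ we have $M_p\equiv p$ and $1/M_{\overline p}\equiv p$. Thus \eqref{eq:rot} gives \eqref{eq:faces}, and Lemma~\ref{le:degree} provides a zero of $F$.
\end{proof}

\section{\bf Integral comparisons}\label{sec:integrals}

\begin{lemma}[Szeg\H{o}'s inequality]\label{le:szego}
If $U$ is a planar domain of finite area and $h:U\to\D$ is conformal, then $\int_U|v\circ h|^2\,dA\ge m|U|$.
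\end{lemma}

\begin{proof}
The function $S(r)=\int_0^{2\pi}|(h^{-1})'(re^{i\theta})|^2\,d\theta$ is nondecreasing, by Parseval's identity. Changing variable and using $\int_0^1(g^2-m)\,r\,dr=0$, we find
\[
\int_U\big(|v\circ h|^2-m\big)\,dA=\int_0^1\big(g(r)^2-m\big)\big(S(r)-S(r_0)\big)\,r\,dr .
\]
The last integrand is nonnegative by Lemma~\ref{le:cross}.
\end{proof}

\begin{proposition}[Energy and mass of the trial functions]\label{pr:est}
For all $a,b\in\CD$, the function $u=u_{a,b}$ belongs to $H^1(\Omega)$, has modulus $1$ on $\partial\Omega$, and satisfies
\[
\int_\Omega|\nabla u|^2\,dA\le2E,\qquad \int_\Omega|u|^2\,dA\ge mA .
\]
If the first inequality is an equality, then $\Phi_{a,b}$ has both a zero and a pole in $\Omega$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{a,b}$. The function $u$ is locally Lipschitz in $\Omega$ and continuous on $\overline\Omega$, with $|u|=|\Phi|=1$ on the boundary. Split $\Omega$ into the sets
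\[
U_+=\{|\Phi|<1\},\qquad U_-=\{|\Phi|>1\},\qquad U_0=\{|\Phi|=1\}.
\]

Suppose $U_+$ is nonempty. Then $|a|<1$ and $a\ne b$, so $M_a$ has exactly one zero in $\D$ and does not share it with $M_b$. For $\zeta\in\D$ we have $|\zeta M_b|<|M_a|$ on the unit circle. By Rouch\'e's theorem, $M_a-\zeta M_b$ has exactly one zero in $\D$. In other words, $\Phi$ maps $U_+$ conformally onto $\D$. Since $u=v\circ\Phi$ on $U_+$, conformal invariance of the Dirichlet integral and Lemma~\ref{le:szego} give
\[
\int_{U_+}|\nabla u|^2\,dA=E,\qquad \int_{U_+}|u|^2\,dA\ge m|U_+| .
\]
If $U_-$ is nonempty then the same conclusions hold on $U_-$, because $1/\Phi=\Phi_{b,a}$ and $\overline u=v\circ(1/\Phi)$ there.

On $U_0$ we have $|u|^2=1\ge m$. This set contributes no energy, since it has area zero unless $\Phi$ is constant.

Summing over the three sets proves both inequalities, and hence $u\in H^1(\Omega)$. The energy equals $2E$ only if $U_+$ and $U_-$ are both nonempty, in which case $\Phi$ has a zero in $U_+$ and a pole in $U_-$.
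\end{proof}

\section{\bf Proof of the inequality in Theorem~\ref{thm:main}}\label{sec:proof}

Dilate $\Omega$ so that $A=2\pi$, and write $\lambda_3=\lambda_3(\Omega;\alpha/L)$. We must show $\lambda_3<\lambda$.

Take $u=u_{a,b}$ from Proposition~\ref{pr:orth}, and let $\Phi=\Phi_{a,b}$. Because $|u|=1$ on $\partial\Omega$, the boundary term in $Q_{\alpha/L}(u)$ equals $\alpha$. The Rayleigh principle, Proposition~\ref{pr:est}, identity \eqref{eq:disk} and $\lambda\ge0$ give
\begin{equation}\label{eq:chain}
\lambda_3\int_\Omega|u|^2\,dA\le\int_\Omega|\nabla u|^2\,dA+\alpha\le2E+\alpha=2\pi m\lambda\le\lambda\int_\Omega|u|^2\,dA .
\end{equation}
Hence $\lambda_3\le\lambda$.

Suppose $\lambda_3=\lambda$, so that equality holds throughout \eqref{eq:chain}. The first equality makes $u$ an eigenfunction, with $-\Delta u=\lambda u$ in $\Omega$. The second shows that $\Phi$ has a zero and a pole. In particular $u=v\circ\Phi$ on the nonempty open set $U_+$.

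If $\lambda>0$, then on $U_+$ we have $\lambda u=-\Delta u=\lambda|\Phi'|^2u$, and so $|\Phi'|=1$ there. Thus $\Phi$ is affine on $U_+$, and hence on $\Omega$ by the identity theorem. This is impossible because $\Phi$ has a pole.

If $\lambda=0$, then $v(\zeta)=\zeta$, so the harmonic function $u$ equals $\Phi$ on $U_+$. By analyticity $u=\Phi$ everywhere away from the pole. This is impossible because $u$ is bounded.

Therefore $\lambda_3<\lambda$, which is \eqref{eq:main}. \qed

\section{\bf Saturation in Theorem~\ref{thm:main}}\label{sec:saturation}

As $\e\to0$, the area of $\Omega_\e$ tends to $2\pi$ and its perimeter $L_\e$ tends to $4\pi$. In view of \eqref{eq:main}, it suffices to prove
\begin{equation}\label{eq:liminf}
\liminf_{\e\to0}\lambda_3(\Omega_\e;\alpha/L_\e)\ge\lambda .
\end{equation}

The imaginary axis cuts $\Omega_\e$ into two congruent copies of the truncated disk $D_\e=\{z\in\D:\operatorname{Re}z<1-\e\}$. Let $\theta_\e=\arccos(1-\e)$, and map $\D$ onto $D_\e$ by
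\[
T(re^{i\theta})=\rho(\theta)\,re^{i\theta},\qquad
\rho(\theta)=\begin{cases}(1-\e)/\cos\theta, & |\theta|\le\theta_\e,\\ 1, & \theta_\e\le|\theta|\le\pi.\end{cases}
\]
Since $1-\e\le\rho\le1$ and $|\rho'|\le\tan\theta_\e$, the map $T$ is bi-Lipschitz and its derivative tends to the identity in $L^\infty$. It fixes the unit circle outside the arc $|\theta|<\theta_\e$.

Let $X=\D\sqcup\D$. Given $u\in H^1(\Omega_\e)$, pull back its two halves by $T$ to obtain $w\in H^1(X)$. The map $u\mapsto w$ is linear and injective, and
\begin{align*}
\int_{\Omega_\e}|\nabla u|^2\,dA&=(1+o(1))\int_X|\nabla w|^2\,dA,\\
\int_{\Omega_\e}|u|^2\,dA&=(1+o(1))\int_X|w|^2\,dA,\\
\int_{\partial\Omega_\e}|u|^2\,ds&=\int_{\partial X}|w|^2\,ds+o(1)\,\|w\|_{H^1(X)}^2,
\end{align*}
where each $o(1)$ is uniform in $u$. For the last line, note that the two omitted arcs contribute at most $(4\theta_\e)^{1/2}\|w\|_{L^4(\partial X)}^2$ by Cauchy--Schwarz, and that the trace map $H^1(X)\to L^4(\partial X)$ is bounded.

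By the trace inequality we may fix $c>0$ such that
\[
\int_X|\nabla w|^2\,dA+\beta\int_{\partial X}|w|^2\,ds+c\int_X|w|^2\,dA\ge\tfrac12\|w\|_{H^1(X)}^2\qquad\text{for all }w\in H^1(X).
\]
Since $\alpha/L_\e\to\beta$, the three estimates above now give
\[
Q_{\alpha/L_\e}(u)+c=(1+o(1))\big(Q_\beta(w)+c\big),
\]
uniformly in $u\ne0$. The map $u\mapsto w$ carries $3$-dimensional subspaces to $3$-dimensional subspaces, and so the minimax principle yields
\[
\lambda_3(\Omega_\e;\alpha/L_\e)+c\ge(1-o(1))\big(\lambda_3(X;\beta)+c\big)=(1-o(1))(\lambda+c).
\]
This proves \eqref{eq:liminf} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
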